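\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oP}{\overline{P}{}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Contracting the resultant divisor]
{Two consecutive degrees suffice to contract the resultant divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $1\leq d<e$, consider the variety of pairs made of a binary form of degree $d$ and of a binary form of degree $e$ modulo the first. Benoist proved that it is a Mori dream space whose MMP ends with the contraction of the resultant divisor. We give a short proof of his theorem, over any field, in which each model is obtained by linear algebra in two consecutive degrees. The last model is a secant variety of a rational normal curve.
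\end{abstract}

\maketitle

\section{Introduction}

On a variety of Picard rank $2$, the minimal model program (MMP) involves no choice once its direction is fixed. The problem is to show that its steps exist and to describe them. A well-known case where this can be done is Thaddeus' chain of flips between moduli spaces of stable pairs \cite{Thaddeus}.

Benoist \cite{Ben12,Ben26} solved this problem for a parameter space of pairs of binary forms. The aim of this article is to derive his theorem from two elementary lemmas on vector spaces of binary forms.

\subsection{The resultant divisor}

Let $k$ be a field, let $V_l$ be the degree $l$ part of $k[x,y]$, and let $P_l$ be the space of lines $\gen{F}$ in $V_l$. We write $\gen{F}_l$ and $\gen{F,G}_l$ for the degree $l$ parts of the ideals $(F)$ and $(F,G)$.

For $1\leq d<e$, let $P_{d,e}\to P_d$ be the bundle of lines in the spaces $V_e/\gen{F}_e$. Its points are written $[F,G]$, and $\cO(1,0)$ is the pull-back of $\cO_{P_d}(1)$. Set
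$$W^i:=\{[F,G]\in P_{d,e}\mid \deg\gcd(F,G)\geq d-i\}\quad\text{for }0\leq i<d.$$
Thus $W^0=\varnothing$. The locus $\Delta:=W^{d-1}$ is the \textit{resultant divisor}, and its complement $U_{d,e}$ parameterizes coprime pairs.

\subsection{Running the MMP}

By the MMP for $P_{d,e}$, we mean the one that does not start with the projection to $P_d$. The following is \cite[Theorem 1.3]{Ben26}.

\begin{thm}[Benoist; proved in \S\ref{parMMP}]
\label{thmain}
Let $1\leq d<e$.
\begin{enumerate}[label=(\roman*)]
\item\label{mi}
$P_{d,e}$ is a Mori dream space.
\item\label{mii}
The classes of $\cO(1,0)$ and $\Delta$ span its effective cone.
\item\label{miii}
Its MMP flips in turn the strict transforms of $W^1,\dots,W^{d-2}$, and then contracts that of $\Delta$.
\item\label{miv}
This MMP ends with a projective variety $X_{d,e}$ stratified by locally closed subvarieties isomorphic to $U_{d-j,e+j}$, for $0\leq j<d$. The stratum $U_{d,e}$ is open, and its complement has codimension $2$.
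\end{enumerate}
\end{thm}

For $d=1$, one has $P_{1,e}=U_{1,e}\simeq\PP^1_k$. The divisor $\Delta$ and the complement in~\ref{miv} are then empty, and there is nothing to prove.

Benoist deduces from \ref{mi} that the invariants of the action $H\cdot(F,G)=(F,G+HF)$ of $V_{e-d}$ on $V_d\times V_e$ are finitely generated, and from \ref{miv} that projective curves cover~$U_{d,e}$. He points out that he has no direct construction of such curves \cite[Remark 6.2]{Ben26}. We give one in Section \ref{secappl}.

\subsection{Constructing birational models}

The $i$-th model is obtained by remembering of $[F,G]$ only the two subspaces
$$A=\gen{F,G}_{l-1}\quad\text{and}\quad B=\gen{F,G}_l,\qquad\text{where }l=e+i-1.$$
For $[F,G]$ general, one has $V_1A\subset B$ and $\dim B=\dim A+2$, and these conditions persist in the limit. The key point is that \textit{every} pair of subspaces satisfying them is again generated by two forms (Lemma \ref{lemkey}). All that can happen in the limit is that the degrees change from $(d,e)$ to $(d-j,e+j)$, and this occurs in codimension at least $2j$. Taking the closure in a product of two Grassmannians and normalizing therefore gives a small modification of $P_{d,e}$. The two projections are its extremal contractions.

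For $i=d$, the space $A$ is a hyperplane in $V_{d+e-2}$, and the same construction yields $X_{d,e}$ with its stratification. It is the $d$-th secant variety of the rational normal curve of degree $d+e-2$.

\subsection{A comparison with earlier work}

Theorem \ref{thmain} first appeared in \cite{Ben12}, where the strata were identified up to normalization. The proof in \cite{Ben26} goes through a variety dominating all the models. It analyzes a tower of blow-ups of $P_{d,e}$ by a double induction, identifies the result with a multigraded Hilbert scheme (using that the latter is smooth and connected), and computes its nef cone. It then recognizes the strata of the contractions by computing differentials.

None of these steps occurs here, and we use no result of \cite{Ben12,Ben26}. Apart from textbook facts, our only input is the classical Theorem \ref{thEN} on maximal minors. We do take from Benoist the maps $[F,G]\mapsto\gen{F,G}_l$ and the associated line bundles \cite[\S4.3 and Proposition 5.5]{Ben26}, and the strata of Proposition~\ref{propstrata} are those he finds at the end of his argument \cite[Proposition 5.8]{Ben26}. We do not recover his results on the Hilbert scheme, and we stratify the intermediate models only before normalization. Neither point is part of Theorem \ref{thmain}.

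The linear algebra of \S\ref{parlinalg} is a variant of Iarrobino's theory of ancestor ideals. The monotonicity behind Lemma \ref{lemkey} is in \cite[Theorem A]{Iarrobino}. The case $B=V_l$ of this lemma is essentially the theorem of Sylvester and Macaulay that the apolar ideal of a binary form is a complete intersection; see \cite[\S1.3]{IK} and \cite[\S4-C]{IY} for its relation to secant varieties. The normality of these secant varieties is also known (see \cite{CMSV} and the references therein), but we include a proof. Finally, the idea of realizing each model in a chain of flips inside the product of its two contractions appears in Vermeire's account of Thaddeus' flips \cite[\S4]{Vermeire}.

\section{Generalities and notation}

This section collects the standard facts that we need.

\subsection{Conventions}

Points may have values in any field extension of $k$, over which the linear algebra is then performed. Locally closed subsets carry their reduced structure. Divisor classes are written additively.

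A \textit{small modification} of a normal projective variety $T$ is a normal projective variety isomorphic to $T$ in codimension $1$. We identify their class groups. By \cite[Definition 1.10]{HK}, the variety $T$ is a \textit{Mori dream space} if its movable cone is the union of the nef cones of finitely many $\Q$-factorial small modifications, $T$ being one of them, on each of which $\Pic_{\Q}=N^1_{\Q}$ and the nef cone is spanned by finitely many semi-ample classes. If $T\to\overline{T}$ is a small contraction for which $-D$ is relatively ample, its \textit{$D$-flip} is the small contraction $T^+\to\overline{T}$ for which $D$ is $\Q$-Cartier and relatively ample.

\subsection{The variety \texorpdfstring{$P_{d,e}$}{Pde}}
\label{parPde}

As a $\PP^{d-1}$-bundle over $P_d$, it is smooth of dimension $2d-1$. Let $\cO(-1,0)$ and $\cO(0,-1)$ be the line bundles with fibers $\gen{F}$ and $\gen{F,G}_e/\gen{F}_e$. They form a basis of $\Pic(P_{d,e})$ if $d\geq 2$.

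For $0\leq c<d$, the multiplication map $P_c\times P_{d-c,e-c}\to P_{d,e}$ has finite fibers. Looking at its image, we see that
\begin{equation}
\label{codimgcd}
\{\deg\gcd(F,G)\geq c\}\subset P_{d,e}\text{ is closed and irreducible of codimension }c.
\end{equation}
In particular, $W^i$ is irreducible of codimension $d-i$ for $1\leq i<d$.

The resultant of $F$ and $G$ has bidegree $(e,d)$ and is unchanged by adding to $G$ a multiple of $F$. It is thus a section of $\cO(e,d)$ vanishing exactly on $\Delta$. Hence $\cO(e,d)$ is a positive multiple of the class of $\Delta$.

\subsection{Degeneracy loci}

The next result is due to Macaulay and to Eagon and Northcott (see \cite{EN} or \cite[Theorem 14.4]{Fulton}).

\begin{thm}
\label{thEN}
Let $\mathcal{E}\to\mathcal{F}$ be a morphism of vector bundles of ranks $r\leq s$ on an integral variety $T$, and let $D\subset T$ be the subscheme defined by its $r\times r$ minors.
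\begin{enumerate}[label=(\roman*)]
\item\label{ENi}
Every irreducible component of $D$ has codimension at most $s-r+1$.
\item\label{ENii}
If $T$ is smooth and $D$ has codimension $s-r+1$, then $D$ is Cohen--Macaulay.
\end{enumerate}
\end{thm}

\section{Subspaces in two consecutive degrees}

In this section, we classify the pairs $(A,B)$ of the introduction, first one at a time and then in families.

\subsection{Two lemmas}
\label{parlinalg}

We say that two nonzero forms $F\in V_a$ and $G\in V_b$ are \textit{free in degree $l$} if $\gen{F}_l\cap\gen{G}_l=0$. This means that their least common multiple has degree $>l$, that is,
\begin{equation}
\label{free}
\deg\gcd(F,G)<a+b-l.
\end{equation}
They are then free in all lower degrees. For a subspace $A\subset V_m$, we set
$$(A:V_1):=\{H\in V_{m-1}\mid xH\in A\text{ and }yH\in A\}.$$

\begin{lem}
\label{lemcolon}
If $F$ and $G$ are free in degree $l$, then $(\gen{F,G}_m:V_1)=\gen{F,G}_{m-1}$ for all $m<l$.
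\end{lem}

\begin{proof}
Let $H\in V_{m-1}$ be such that $xH=uF+vG$ and $yH=u'F+v'G$. The relation $(yu-xu')F+(yv-xv')G=0$ has degree $m+1\leq l$, so $yu=xu'$ and $yv=xv'$. Hence $x$ divides $u$ and $v$, and $H\in\gen{F,G}_{m-1}$. The other inclusion is obvious.
\end{proof}

To subspaces $A\subset V_{l-1}$ and $B\subset V_l$ with $V_1A\subset B$, we attach the spaces
$$I_l:=B,\qquad I_{l-1}:=A,\qquad I_{m-1}:=(I_m:V_1)\ \text{ for }m<l.$$
Unwinding the definition gives
\begin{equation}
\label{kernel}
I_m=\Ker\big(V_m\to\Hom(V_{l-1-m},V_{l-1}/A)\big)\quad\text{for }m<l.
\end{equation}

\begin{lem}
\label{lemkey}
Let $A\subset V_{l-1}$ and $B\subset V_l$ satisfy $V_1A\subset B$ and $\dim B=\dim A+2$. Then $A=\gen{F,G}_{l-1}$ and $B=\gen{F,G}_l$ for some forms $F$ and $G$ of degrees $a\leq b\leq l$ that are free in degree $l$.
\end{lem}

\begin{proof}
Set $Q_m:=I_m/xI_{m-1}$ for $m\leq l$. Multiplication by $y$ induces an injection $Q_m\to Q_{m+1}$ for $m<l$. Indeed, if $yH=xH'$ with $H,H'\in I_m$, then $H=xK$ and $H'=yK$ for some $K$, and $K\in(I_m:V_1)=I_{m-1}$.

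The images of the $Q_m$ thus form an increasing filtration of the two-dimensional space $Q_l$, starting from $Q_{-1}=0$. A basis adapted to this filtration gives $F\in I_a$ and $G\in I_b$ with $a\leq b\leq l$, such that each $Q_m$ has as a basis those of $y^{m-a}F$ and $y^{m-b}G$ whose exponent is nonnegative. By induction on $m\leq l$, the degree $m$ products of $F$ and of $G$ by monomials form a basis of $I_m$. Take $m=l-1$ and $m=l$.
\end{proof}

\subsection{The varieties \texorpdfstring{$Y^i$}{Yi}}

Fix $1\leq d<e$. For $0\leq i\leq d$, let $\Gr_i$ be the Grassmannian of subspaces of $V_{e+i-1}$ of codimension $d-i$, that is, of dimension $e-d+2i$. For $1\leq i\leq d$, we write $l:=e+i-1$ and define
\begin{align*}
Y^i&:=\{(A,B)\in\Gr_{i-1}\times\Gr_i\mid V_1A\subset B\text{ and }I_d\neq 0\},\\
Y^i_j&:=\{(A,B)\in Y^i\mid \dim I_d=j+1\}\quad\text{for }j\geq 0.
\end{align*}
As $d<l$, formula \eqref{kernel} shows that $\dim I_d$ is upper semicontinuous. So $Y^i$ is projective, the $Y^i_j$ are locally closed, and $Y^i_0$ is open in $Y^i$.

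\begin{prop}
\label{propstrata}
The set $Y^i_j$ is empty for $j\geq i$. For $0\leq j<i$, the formula $[F,G]\mapsto(\gen{F,G}_{l-1},\gen{F,G}_l)$ defines an isomorphism
$$\theta^i_j:\{[F,G]\in P_{d-j,e+j}\mid\deg\gcd(F,G)\leq d-i\}\xrightarrow{\ \sim\ }Y^i_j.$$
In particular, $Y^i_0\simeq P_{d,e}\setminus W^{i-1}$ and $\dim Y^i_j=2d-1-2j$.
\end{prop}

\begin{proof}
By \eqref{free}, the condition on the gcd says that $F$ and $G$ are free in degree $l$. The spaces $\gen{F,G}_{l-1}$ and $\gen{F,G}_l$ then have dimensions $e-d+2i-2$ and $e-d+2i$, so the formula defines a morphism to $\Gr_{i-1}\times\Gr_i$. Lemma \ref{lemcolon} gives
\begin{equation}
\label{recover}
I_m=\gen{F,G}_m\quad\text{for all }m\leq l.
\end{equation}
Thus $I_d=\gen{F}_d$ has dimension $j+1$, and $\theta^i_j$ takes values in $Y^i_j$.

Conversely, let $(A,B)\in Y^i$, and let $F\in V_a$ and $G\in V_b$ be given by Lemma \ref{lemkey}. Computing $\dim B$ shows that $a+b=d+e$. Equation \eqref{recover} holds again, so $I_d\neq 0$ forces $a\leq d$. Since $b\leq l$, we get $(a,b)=(d-j,e+j)$ with $0\leq j<i$, and $(A,B)=\theta^i_j([F,G])$. This proves the first assertion and the surjectivity of the $\theta^i_j$.

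By \eqref{recover}, the kernels \eqref{kernel} have constant dimension on the reduced scheme $Y^i_j$. The $I_m$ therefore form subbundles of the trivial bundles $V_m$ on $Y^i_j$. The lines $I_{d-j}$ and $I_{e+j}/V_{e-d+2j}I_{d-j}$ define a morphism $Y^i_j\to P_{d-j,e+j}$, which is inverse to $\theta^i_j$ by~\eqref{recover}.
\end{proof}

\subsection{The secant variety}

We define $X_{d,e}:=Y^d$. Since $\Gr_d$ is a point, it is a subvariety of the projective space $\Gr_{d-1}$ of hyperplanes $A\subset V_{d+e-2}$. It consists of those $A$ that contain $\gen{F}_{d+e-2}$ for some $\gen{F}\in P_d$. In other words, it is the union of the linear spans of the degree $d$ divisors on the rational normal curve.

\begin{prop}
\label{propX}
The variety $X_{d,e}$ is integral and normal. It is stratified by the subvarieties $Y^d_j\simeq U_{d-j,e+j}$ for $0\leq j<d$, which have codimension $2j$.
\end{prop}

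\begin{proof}
Proposition \ref{propstrata} with $i=d$ identifies the $Y^d_j$ and shows that $\dim X_{d,e}=2d-1$. By \eqref{kernel}, the variety $X_{d,e}$ is the locus in $\Gr_{d-1}\simeq\PP^{d+e-2}_k$ where the morphism
\begin{equation}
\label{Hankel}
V_d\to\Hom(V_{e-2},V_{d+e-2}/A)
\end{equation}
of vector bundles of ranks $d+1$ and $e-1$ is not injective. If $e=d+1$, it is the whole projective space. Otherwise, let $D$ be the subscheme defined by the maximal minors of \eqref{Hankel}. It has codimension $e-d-1$, so it is equidimensional and Cohen--Macaulay by Theorem \ref{thEN}. It is irreducible, because $Y^d_0$ is irreducible and the other $Y^d_j$ have smaller dimension.

The scheme $\widetilde{D}$ of pairs $(\gen{F},A)$ with $F$ in the kernel of \eqref{Hankel} is the bundle of hyperplanes in $V_{d+e-2}/\gen{F}_{d+e-2}$ over $P_d$, so it is smooth. At a point of $Y^d_0$, the map \eqref{Hankel} has rank $d$. In suitable local frames, it is the direct sum of an identity matrix and of a single column. The entries of this column define $D$, and $\widetilde{D}\to D$ is an isomorphism there. So $D$ is smooth outside a subset of codimension $\geq 2$. By Serre's criterion, it is normal, and in particular equal to $X_{d,e}$.

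Finally, \eqref{recover} shows that $\bigcup_{j'\geq j}Y^d_{j'}=\{I_{d-j}\neq 0\}=X_{d-j,e+j}$. We have just seen that this closed set is irreducible, so it is the closure of $Y^d_j$.
\end{proof}

\section{Birational models of \texorpdfstring{$P_{d,e}$}{Pde}}

In this section, we prove Theorem \ref{thmain}. We assume that $d\geq 2$, and we write $P:=P_{d,e}$ and $L_i:=\cO(e-d+i,i)$ for $0\leq i\leq d$. The classes $L_0,\dots,L_d$ are equally spaced on a line that misses the origin. The first is a positive multiple of $\cO(1,0)$, and the last is a positive multiple of $\Delta$ (see \S\ref{parPde}).

\subsection{The small modifications}

For $1\leq i<d$, let $P^i$ be the normalization of the closure of $Y^i_0\simeq P\setminus W^{i-1}$ in $Y^i$. Note that $P^1=P$.

\begin{prop}
\label{propsmall}
For $1\leq i<d$, the variety $P^i$ is a $\Q$-factorial small modification of~$P$. The classes $L_{i-1}$ and $L_i$ on $P^i$ are the pull-backs of the Pl\"ucker line bundles of $\Gr_{i-1}$ and $\Gr_i$. They are base-point free, and their sum is ample.
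\end{prop}

\begin{proof}
The smooth variety $P\setminus W^{i-1}$ is open in both $P$ and $P^i$. Its complement has codimension $\geq 2$ in $P$ by \eqref{codimgcd}, and in $P^i$ by Proposition \ref{propstrata}.

Let $m\in\{e+i-2,e+i-1\}$. On this open set, the bundle with fibers $\gen{F,G}_m$ is an extension of $V_{m-e}\otimes\cO(0,-1)$ by $V_{m-d}\otimes\cO(-1,0)$. The dual of its determinant is $\cO(m-d+1,m-e+1)$, which is $L_{i-1}$ or $L_i$ respectively. This identifies the two pull-backs. Their sum is ample since $P^i\to\Gr_{i-1}\times\Gr_i$ is finite. As these two Cartier classes span $\Cl(P^i)_{\Q}=\Pic(P)_{\Q}$, the variety $P^i$ is $\Q$-factorial.
\end{proof}

\subsection{The exceptional loci}

For $0\leq i<d$, set $\oP^i:=\Proj\bigoplus_{n\geq 0}H^0(P,nL_i)$. Spaces of sections are unchanged by small modifications. For $1\leq i<d$, the classes $L_{i-1}$ and $L_i$ therefore define contractions
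$$\oP^{i-1}\xleftarrow{\ \delta_i\ }P^i\xrightarrow{\ \gamma_i\ }\oP^i,$$
which are the Stein factorizations of the projections to $\Gr_{i-1}$ and $\Gr_i$. The morphism $\delta_1$ is the bundle projection $P\to P_d$.

\begin{prop}
\label{propexc}
For $1\leq i<d$, the morphism $\gamma_i$ is birational, and its exceptional locus is exactly the strict transform of $W^i$.
\end{prop}

\begin{proof}
Set $l:=e+i-1$. Let $Z\subset P^i$ be the locus where $(B:V_1)\neq A$, that is, where
$$V_{l-1}/A\to(V_l/B)^{\oplus 2},\qquad H\mapsto(xH,yH)$$
is not injective. These bundles have ranks $d-i+1$ and $2(d-i)$. By Theorem~\ref{thEN}~\ref{ENi}, every component of $Z$ has codimension at most $d-i$, hence dimension at least $d+i-1$.

Consider a point of $P^i$ lying over $(A,B)=\theta^i_j([F,G])$, and set $K:=\gcd(F,G)$. There are two cases.
\begin{itemize}
\item If $\deg K<d-i$, then $F$ and $G$ are free in degree $l+1$ by \eqref{free}. Lemma~\ref{lemcolon} gives $(B:V_1)=A$.
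\item If $\deg K=d-i$, then the inclusion $B\subset\gen{K}_l$ is an equality, as both spaces have codimension $d-i$. So $(B:V_1)$ contains $\gen{K}_{l-1}$, which has larger dimension than $A$.
\end{itemize}
Thus $Z$ is the locus where $\deg K=d-i$. By \eqref{codimgcd} applied to $P_{d-j,e+j}$, the part of $Z$ lying over $Y^i_j$ has dimension at most $d+i-1-2j$. Every component of $Z$ must therefore meet $Y^i_0$. So $Z$ is the closure of $Z\cap Y^i_0=W^i\setminus W^{i-1}$, which is the strict transform of $W^i$.

Outside $Z$, the space $B$ determines $A$, so $\gamma_i$ is quasi-finite there. By Zariski's main theorem, it restricts to an open immersion on $P^i\setminus Z$. On $Z$, one has $B=\gen{K}_l$ with $\gen{K}\in P_{d-i}$, so $\dim\gamma_i(Z)\leq d-i<d+i-1=\dim Z$. As $Z$ is irreducible, it is covered by contracted curves.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}
\label{parMMP}

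Let $1\leq i\leq d-2$. Since $W^i$ has codimension $\geq 2$, the contraction $\gamma_i$ is small by Proposition \ref{propexc}. Hence so is $\delta_{i+1}$. The latter is not an isomorphism: otherwise $\oP^i$ would be $\Q$-factorial, and a multiple of an ample divisor on $P^i$ would be a pull-back by $\gamma_i$, although $\gamma_i$ contracts curves.

For every $1\leq i<d$, both $\gamma_i$ and $\delta_i$ thus contract curves. As $L_{i-1}+L_i$ is ample on $P^i$, the degrees of $(L_{i-1},L_i)$ on these curves have signs $(+,0)$ and $(0,+)$ respectively. It follows that $\Pic(P^i)_{\Q}=N^1(P^i)_{\Q}$ and that
\begin{equation}
\label{nef}
\Nef(P^i)\text{ is spanned by the base-point free classes }L_{i-1}\text{ and }L_i.
\end{equation}
The identities
$$L_d=L_i+(d-i)(L_i-L_{i-1})=L_i+(d-i)(L_{i+1}-L_i)$$
show that $-\Delta$ is $\gamma_i$-ample and, if $i\leq d-2$, that $\Delta$ is $\delta_{i+1}$-ample. So $\delta_{i+1}$ is the $\Delta$-flip of $\gamma_i$, and the MMP for $P$ is
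$$P=P^1\dashrightarrow P^2\dashrightarrow\dots\dashrightarrow P^{d-1}\xrightarrow{\ \gamma_{d-1}\ }\oP^{d-1}.$$
It stops there since $\oP^{d-1}$ has Picard rank $1$. Proposition \ref{propexc} now gives \ref{miii}.

On $U_{d,e}$, the projection $P^{d-1}\to\Gr_{d-1}$ is the open immersion $\theta^d_0$ into $X_{d,e}$. It therefore induces a finite birational morphism $\oP^{d-1}\to X_{d,e}$. By Proposition \ref{propX}, this is an isomorphism and \ref{miv} holds.

Let $E\neq\Delta$ be a prime divisor on $P$, with class $\alpha L_0+\beta L_{d-1}$. Some curve contracted by $\delta_1$ is not contained in $E$. On it, $L_0$ has degree $0$ and $L_{d-1}$ has positive degree, so $\beta\geq 0$. The curves contracted by $\gamma_{d-1}$ cover the strict transform of $\Delta$, so one of them is not contained in that of $E$. On it, $L_{d-1}$ has degree $0$ and $L_0=(d-1)L_{d-2}-(d-2)L_{d-1}$ has positive degree, so $\alpha\geq 0$.

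Every prime divisor other than $\Delta$ thus lies in the cone $C$ spanned by $L_0$ and $L_{d-1}$. Since $L_{d-1}$ lies between $L_0$ and $L_d$, this proves \ref{mii}. It also shows that $C$ contains the movable cone. Conversely, $C$ is the union of the cones \eqref{nef}, whose generators are movable. The movable cone is therefore $\bigcup_{i=1}^{d-1}\Nef(P^i)$, which proves \ref{mi}.
\qed

\section{Projective curves avoiding the resultant divisor}
\label{secappl}

Projective curves in $U_{d,e}$ can be obtained as linear sections of $X_{d,e}$, as in \cite[Theorem 6.1]{Ben26}. In this section, we write down such curves without using Theorem \ref{thmain}.

\begin{prop}
Assume that $k$ is algebraically closed. Then every closed point $[F_0,G_0]$ of $U_{d,e}$ lies on a projective curve contained in $U_{d,e}$.
\end{prop}

\begin{proof}
Choose $H_0\in V_{e-d}$ prime to $G_0$, and let $\Lambda\subset V_e$ be the base-point free pencil spanned by $F_0H_0$ and $G_0$. The projective variety
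$$\Gamma:=\{(\gen{F},\gen{H})\in P_d\times P_{e-d}\mid FH\in\Lambda\}$$
is finite over the line $\PP(\Lambda)$ and is defined by $e-1$ equations, so it has pure dimension~$1$. For $(\gen{F},\gen{H})\in\Gamma$, let $G\in\Lambda$ generate $\Lambda/\gen{FH}$. Since $FH$ and $G$ span $\Lambda$, they are coprime. We obtain a morphism $\Gamma\to U_{d,e}$ given by $(\gen{F},\gen{H})\mapsto[F,G]$, whose image contains $[F_0,G_0]$. It is injective, because $F$ divides only one member of the pencil.
\end{proof}

\end{document}
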